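\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\pp}{\mathbf p}
\newcommand{\vv}{\mathbf v}
\newcommand{\ee}{\mathbf e}
\newcommand{\bgamma}{\boldsymbol\gamma}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\II}{\mathcal I}
\newcommand{\mm}{\mathfrak m}
\newcommand{\HD}{\dim_H}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
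\DeclareMathOperator{\diag}{diag}

\title[Optimal dimension bounds for intrinsic approximation]{Optimal dimension bounds for very well intrinsically approximable subsets of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large the set of intrinsically $c$-approximable points can be in the support of an absolutely friendly, Ahlfors regular measure on a rational quadratic hypersurface. The largest possible Hausdorff dimension is an explicit concave, piecewise linear function of $1/c$, which improves the bounds of Fishman--Merrill--Simmons and Kleinbock--de Saxc\'e. The upper bound extends to all nondegenerate smooth hypersurfaces. For hyperplanes we obtain the optimal form of a theorem of Pollington and Velani.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{exponent of irrationality} $\omega(\xx)$ of a vector $\xx\in\R^k$ is the supremum of those $c$ for which
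\begin{equation}\label{approx}
\left\|\xx-\frac{\pp}{q}\right\|\leq\frac1{q^c}
\end{equation}
has infinitely many solutions $\pp/q\in\Q^k$. Put $W_c=\{\xx:\omega(\xx)>c\}$. By Dirichlet's theorem every irrational vector has exponent at least $1+1/k$, and by Jarn\'ik's theorem $\HD(W_c)=(k+1)/c$ for $c\geq1+1/k$. A.~Pollington and S.~Velani \cite[Corollary 2]{PV} estimated the part of $W_c$ lying on a fractal. They showed that if $\mu$ is absolutely $\alpha$-friendly and Ahlfors $\delta$-regular (see \S\ref{secdef}), then
\begin{equation}\label{pv}
\HD(W_c\cap\Supp(\mu))\leq\delta-\alpha\left(1-\frac{1+1/k}{c}\right)\qquad(c\geq 1+1/k).
\end{equation}

Now let $d=k+1\geq2$ and let $M\subset\R^d$ be a hypersurface. In \emph{intrinsic} approximation, a point $\xx\in M$ may be approximated only by rational points of $M$. Imposing this restriction in \eqref{approx} defines an exponent $\omega_M(\xx)$ and sets
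\[
W_{c,M}=\{\xx\in M:\omega_M(\xx)>c\}.
\]
The basic example is the zero set $Z$ of a polynomial $P$ of degree two with integer coefficients. We write $Z_{\rm reg}$ for the set of its points at which $\nabla P\neq0$. If $Z$ is nonsingular and has a rational point, then the critical exponent is $1$, and $\HD(W_{c,Z})=k/c$ for $c>1$ \cite{FKMS2}.

L.~Fishman, K.~Merrill, and D.~Simmons \cite[Theorem 1.2]{FMS} found the counterpart of \eqref{pv} in this setting. If $\nu$ is the image of $\mu$ under a chart of $Z_{\rm reg}$, then\footnote{It is understood here that $Z$ contains no rational hyperplane.}
\begin{equation}\label{fms}
\HD(W_{c,Z}\cap\Supp(\nu))\leq\delta-\alpha\left(1-\frac1c\right)\qquad(c\geq1).
\end{equation}
D.~Kleinbock and N.~de Saxc\'e \cite{KS} later proved the same inequality assuming $\alpha$-decay only near the rational affine subspaces contained in $Z$. Both proofs use the quadratic equation, and the case of more general manifolds is raised in \cite[\S3.1]{FMS} and in \cite[\S1]{FKMS1}. For strongly irreducible self-similar subsets of $\R^k$ satisfying the open set condition, Y.~He and L.~Liao \cite{HL} have recently computed the left side of \eqref{pv} when $c$ is close to $1+1/k$. No self-similarity will be assumed here.

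In this paper we replace \eqref{pv} and \eqref{fms} by optimal bounds. Let
\begin{equation}\label{gammas}
\gamma_j=\min(j,\delta-\alpha)\quad(0\leq j<k),\qquad\gamma_k=\delta.
\end{equation}
For an integer $0\leq w\leq k$, let $D_w:[0,1]\to\R$ be the \emph{least concave function} such that
\begin{equation}\label{Ddef}
D_w\left(\frac j{j+1}\right)\geq\gamma_j\quad(0\leq j\leq w),\qquad D_w(1)\geq\gamma_k.
\end{equation}
It is piecewise linear and nondecreasing, with $D_w(0)=0$ and $D_w(1)=\delta$. Recall that a smooth hypersurface is \emph{nondegenerate} at a point if its contact with the tangent hyperplane there has finite order.

\begin{theorem}\label{thmupper}
Let $\mu$ be a compactly supported, absolutely $\alpha$-friendly, Ahlfors $\delta$-regular measure on $\R^k$. Let $\Psi$ be a $C^1$ chart of a hypersurface $M\subset\R^{k+1}$, defined on a neighborhood of $\Supp(\mu)$, and let $\nu=\Psi[\mu]$. Let $0\leq w\leq k$, and assume one of the following:
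\begin{itemize}
\item[(i)] $M=Z_{\rm reg}$, and $Z$ contains no rational affine subspace of dimension $w+1$;
\item[(ii)] $M$ is $C^2$, and at no point of $\Supp(\nu)$ does its second fundamental form vanish on a $(w+1)$-dimensional subspace of the tangent space (this is vacuous if $w=k$);
\item[(iii)] $M$ is $C^\infty$ and nondegenerate at every point of $\Supp(\nu)$, and $w=k-1$.
\end{itemize}
Then for all $c\geq1$,
\begin{equation}\label{main}
\HD(W_{c,M}\cap\Supp(\nu))\leq D_w(1/c).
\end{equation}
\end{theorem}

The bound is attained on each individual quadric, by a single measure for all $c$.

\begin{theorem}\label{thmsharp}
Let $0<\delta\leq k$ and $0<\alpha<\min(1,\delta)$. Suppose that $M=Z_{\rm reg}$ has a rational point, and let $w$ be the largest dimension of a rational affine subspace of $Z$. Then there exist $\mu$ and $\Psi$ as in Theorem \ref{thmupper} such that
\[
\HD(W_{c,M}\cap\Supp(\nu))=D_w(1/c)\quad\text{for all }c\geq1.
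\]
The same holds for $M=\R^k\times\{0\}$ and $w=k$.
\end{theorem}

The paraboloids $x_d=x_1^2+\dots+x_{k-w}^2$ thus show that cases (ii) and (iii) are optimal as well. Every measure as in Theorem \ref{thmupper} satisfies $\alpha\leq\min(1,\delta)$. So the only parameters left out of Theorem \ref{thmsharp} are the boundary values $\alpha=\min(1,\delta)$, for which we prove the upper bound but do not claim that it is attained.

The conditions \eqref{Ddef} have a simple meaning. If $M$ contains a rational $j$-plane, then by Dirichlet's theorem all irrational points of that plane have intrinsic exponent at least $1+1/j$, and the hypotheses on $\mu$ allow $\Supp(\nu)$ to meet the plane in dimension $\gamma_j$. The two theorems say that these obstructions can be combined convexly, and that there are no others.

Let us compare \eqref{main} with the earlier bounds. As a function of $u=1/c$, the right side of \eqref{fms} is the line from $(0,\delta-\alpha)$ to $(1,\delta)$. If $w<k$ and $\alpha<\delta$, this line passes strictly above all the points $(j/(j+1),\gamma_j)$, so \eqref{main} is strictly stronger for every $c>1$. Moreover, for $c\geq2$ we have
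\[
D_w(1/c)=\frac1c\max\Big(\delta,\ \max_{1\leq j\leq w}\big(1+\tfrac1j\big)\gamma_j\Big),
\]
which tends to $0$ as $c\to\infty$, whereas \eqref{fms} tends to $\delta-\alpha$. For example, on the surface $x_3=x_1x_2$, if $2\alpha\leq\delta\leq1+\alpha$, the optimal bound is
\[
\min\left(\delta-2\alpha\Big(1-\frac1c\Big),\ \frac{2(\delta-\alpha)}c\right).
\]
Three linear pieces can occur, as they do for $k=3$, $w=2$, $\delta=1.3$, $\alpha=0.1$.

Taking $M=\R^k\times\{0\}$ shows that the optimal right side for \eqref{pv} is $D_k(1/c)$. Taking Lebesgue measure in case (iii) gives $\HD(W_{c,M})\leq k/c$ for every nondegenerate hypersurface, which answers the question of \cite[\S1]{FKMS1} in codimension one. Finally, in case (i) the weaker decay hypothesis of \cite{KS} suffices; see Remark \ref{remKS}.

\section{Definitions}\label{secdef}

\begin{convention}
We write $A\lesssim B$ or $A=O(B)$ for an inequality up to a multiplicative constant, and $A\asymp B$ if $A\lesssim B\lesssim A$. Both proofs involve a large integer $b$, on which implied constants do not depend unless this is shown by a subscript. All norms are Euclidean, and $S^{(r)}$ is the closed $r$-neighborhood of a set $S$. A \emph{cube of level $n$} is a set $b^{-n}(\mathbf a+[0,1)^k)$ with $\mathbf a\in\Z^k$. Its $b^k$ subcubes of level $n+1$ are its \emph{children}, and they are indexed by the \emph{digits} $\{0,\dots,b-1\}^k$.
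\end{convention}

\subsection{Absolutely friendly and Ahlfors regular measures}
A measure $\mu$ on $\R^k$ is \emph{Ahlfors $\delta$-regular} if $\mu(B(\xx,\rho))\asymp\rho^\delta$ for $\xx\in\Supp(\mu)$ and all small $\rho$. It is \emph{absolutely $\alpha$-decaying} if, for the same balls, all affine hyperplanes $\LL$, and all $\epsilon>0$,
\[
\mu\big(B(\xx,\rho)\cap\LL^{(\epsilon\rho)}\big)\lesssim\epsilon^\alpha\mu\big(B(\xx,\rho)\big).
\]
A doubling measure with the latter property is \emph{absolutely $\alpha$-friendly} \cite{KLW,PV}. Ahlfors regular measures are always doubling.

The upper bound will use only the following covering property of the support.

\begin{definition}\label{defprofile}
Let $\bgamma=(\gamma_0,\dots,\gamma_k)$ be any sequence with $0=\gamma_0\leq\dots\leq\gamma_k$. A compact set $K\subset\R^k$ is \emph{$\bgamma$-thin} if there is $C>0$ with the following property. For each $\epsilon\in(0,1]$ there is $\rho_\epsilon>0$ such that for every ball $B$ of radius $\rho\leq\rho_\epsilon$, every $0\leq j\leq k$, and every affine $j$-plane $\LL$, the set $K\cap B\cap\LL^{(\epsilon\rho)}$ can be covered by $C\epsilon^{-\gamma_j}$ balls of radius $\epsilon\rho$.
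\end{definition}

Multiplying any of the three radii in this definition by a fixed constant affects only $C$ and $\rho_\epsilon$. For a general sequence $\bgamma$ we denote by $D_{\bgamma,w}$ the least concave function satisfying \eqref{Ddef}.

\subsection{Estimating Hausdorff dimension}
We use two standard facts; see \cite{BD,Falconer}.

\begin{lemma}[Hausdorff--Cantelli]\label{HC}
If $\sum_i\diam(E_i)^s<\infty$, then the set of points belonging to infinitely many $E_i$ has Hausdorff dimension at most $s$.
\end{lemma}

\begin{lemma}[Mass distribution principle]\label{MDP}
If a set carries a probability measure giving mass $O(\rho^s)$ to balls of radius $\rho$, then its Hausdorff dimension is at least $s$.
\end{lemma}

\subsection{Lattices and quadratic forms}\label{seclattices}
For a rational subspace $V\subset\R^n$, let $\tau_V$ be the wedge product of a basis of $V\cap\Z^n$, with $\tau_{\{0\}}=1$. For $g\in\mathrm{GL}_n(\R)$ the number $\|g\tau_V\|$ is the covolume of $g(V\cap\Z^n)$, and by \cite[Lemma 5.6]{EMM},
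\begin{equation}\label{submod}
\|g\tau_{V\cap V'}\|\,\|g\tau_{V+V'}\|\leq\|g\tau_V\|\,\|g\tau_{V'}\|.
\end{equation}
For Theorem \ref{thmsharp} we also need the polynomial case of quantitative nondivergence.

\begin{theorem}[{\cite[Theorem 5.2]{KM} and \cite[Lemma 3.2]{BKM}}]\label{KM}
Let $g:\R^k\to\mathrm{SL}_n(\R)$ be a polynomial map, $B\subset\R^k$ a ball, and $0<\kappa\leq1/n$. Suppose that $\sup_{\xx\in B}\|g(\xx)\tau_V\|\geq\kappa$ for all rational $V$. Then for $0<\epsilon\leq\kappa$, the proportion of $\xx\in B$ for which $g(\xx)\Z^n$ has a nonzero vector shorter than $\epsilon$ is at most $C(\epsilon/\kappa)^\vartheta$. Here $C,\vartheta>0$ depend only on $k$, $n$, and the degree of $g$.
\end{theorem}

Let $Q$ be the integral quadratic form on $\R^{d+1}$ with $Q(1,\xx)=P(\xx)$. A subspace on which $Q$ vanishes is \emph{totally isotropic}. By Witt's theorem, applied modulo the radical, all maximal totally isotropic rational subspaces have the same dimension. If $Z$ has a rational point, this dimension therefore exceeds by one the largest dimension of a rational affine subspace of $Z$.

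\section{Proof of the Upper Bound}\label{secupper}

\subsection{Strategy of the proof}
The arguments of \cite{PV,FMS,KS} apply a simplex lemma at one scale and then cover a whole neighborhood of the resulting subspace. We keep track of all scales instead. To each cube we attach a lattice, which has a short vector whenever the cube contains a rational point of small denominator. Short vectors can be created only gradually, and at each scale this forces the point to lie near an affine subspace. A subspace of dimension $j$ costs $\delta-\gamma_j$ in dimension and shortens vectors at rate at most $1/(j+1)$. There are three steps:
\begin{itemize}
\item[1.] reducing to a statement about $\bgamma$-thin sets in a graph chart;
\item[2.] locating the points at which a given sublattice is contracted;
\item[3.] summing over scales by means of a height function.
\end{itemize}
The height function is of the kind introduced by Eskin, Margulis, and Mozes \cite{EMM}, in the form of a weighted maximum used by Benoist and Quint \cite{BQ}. Such functions were applied to the dimension of singular vectors and matrices in \cite{KKLM} and, on self-similar sets, by Khalil \cite{Khalil}, whose estimate also involves affine subspaces of every dimension. Lattices adapted to a manifold, similar to ours, appear in \cite{BY} and, for quadrics, in \cite{FKMS2,KS}.

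\subsection{Thin sets and nonsingular transformations}

\begin{lemma}\label{lemthin}
\begin{itemize}
\item[(a)] If $\mu$ is as in Theorem \ref{thmupper}, then $\Supp(\mu)$ is $\bgamma$-thin for the sequence \eqref{gammas}.
\item[(b)] If $K$ is $\bgamma$-thin, then so are its compact subsets, and so is its image under a $C^1$ diffeomorphism $\Phi$ defined near $K$.
\item[(c)] If $K$ is $\bgamma$-thin and lies in a $C^1$ submanifold of $\R^k$ of dimension $k-1$, then $K$ is $(\gamma_0,\dots,\gamma_{k-1},\gamma_{k-1})$-thin.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take a maximal $\epsilon\rho$-separated subset of $\Supp(\mu)\cap B\cap\LL^{(\epsilon\rho)}$. It has $O(\epsilon^{-j})$ points, because $\dim\LL=j$. The balls of radius $\epsilon\rho/3$ around these points are disjoint, and each has measure $\asymp(\epsilon\rho)^\delta$. Their union has measure $O(\rho^\delta)$, and $O(\epsilon^\alpha\rho^\delta)$ if $j<k$.

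(b) The first claim is clear. On a ball of radius $\rho$ meeting $\Phi(K)$, the map $\Phi^{-1}$ differs from a uniformly bi-Lipschitz affine map by $o(\rho)$. So once $\rho$ is small in terms of $\epsilon$, the preimage of $B\cap\LL^{(\epsilon\rho)}$ has diameter $O(\rho)$ and lies within $O(\epsilon\rho)$ of a $j$-plane.

(c) If $\rho$ is small in terms of $\epsilon$, then $K\cap B$ lies within $\epsilon\rho$ of a tangent plane of the submanifold.
\end{proof}

For the rest of this section, $f$ is a $C^2$ function on a neighborhood of a closed ball in $\R^k$, and $K$ is a compact subset of the interior of that ball. We let $\Psi(\xx)=(\xx,f(\xx))$, and we let $M$ be the graph of $f$.

\begin{proposition}\label{propgraph}
Suppose that $K$ is $\bgamma$-thin, that $0\leq w\leq k$, and that either
\begin{itemize}
\item[(A)] $M\subset Z$, where $Z$ contains no rational affine subspace of dimension $w+1$, or
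\item[(B)] for $\xx\in K$, the quadratic form $f''(\xx)$ vanishes on no $(w+1)$-dimensional subspace of $\R^k$.
\end{itemize}
Then $\HD(W_{c,M}\cap\Psi(K))\leq D_{\bgamma,w}(1/c)$ for all $c\geq1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmupper} assuming Proposition \ref{propgraph}]
After a permutation of the coordinates, a hypersurface is locally a graph, and its second fundamental form is proportional to the Hessian. So cases (i) and (ii) follow from Lemma \ref{lemthin}(a,b).

In case (iii), let $K$ be a compact piece of the support, read in a graph chart. The set $\{\xx\in K:f''(\xx)\neq0\}$ is a countable union of compact sets satisfying (B) with $w=k-1$. If $\xx\in K$ and $f''(\xx)=0$, let $l\geq3$ be least such that some derivative of $f$ of order $l$ is nonzero at $\xx$. Then some derivative of order $l-1$ vanishes at $\xx$ and has nonzero gradient there. Hence $\{\xx\in K:f''(\xx)=0\}$ is a countable union of compact sets to which Lemma \ref{lemthin}(c) applies. For these we use (B) with $w=k$ and $\bgamma'=(\gamma_0,\dots,\gamma_{k-1},\gamma_{k-1})$. This suffices, since $D_{\bgamma',k}\leq D_{\bgamma,k-1}$ by the monotonicity of the latter function.
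\end{proof}

\subsection{Where a sublattice is contracted}
Let $\ee_0,\dots,\ee_d$ be the standard basis of $\R^{d+1}=\R\times\R^k\times\R$. For $0<\rho\leq1$, define $g_{\xx,\rho}\in\mathrm{SL}_{d+1}(\R)$ by
\[
g_{\xx,\rho}(q,\pp,p')=\Big(\rho q,\ \pp-q\xx,\ \rho^{-1}\big(p'-qf(\xx)-\nabla f(\xx)\cdot(\pp-q\xx)\big)\Big).
\]
A change of scale acts diagonally:
\begin{equation}\label{scale}
g_{\xx,\rho/b}=\diag(b^{-1},1,\dots,1,b)\,g_{\xx,\rho}.
\end{equation}
For a change of base point, write $\xx=\xx_0+\rho\xi$ and
\[
F(\xi)=\rho^{-2}\big(f(\xx_0+\rho\xi)-f(\xx_0)-\rho\nabla f(\xx_0)\cdot\xi\big).
\]
Direct substitution gives
\begin{equation}\label{shift}
g_{\xx,\rho}=A_\xi\,g_{\xx_0,\rho},\qquad A_\xi(t,\yy,z)=\big(t,\ \yy-t\xi,\ z-tF(\xi)-\nabla F(\xi)\cdot(\yy-t\xi)\big).
\end{equation}
Since $f''$ is bounded, $A_\xi$ and $A_\xi^{-1}$ are bounded for $\xx,\xx_0\in K$ with $\|\xi\|\leq\sqrt k$.

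In case (A) we also have:
\begin{equation}\label{bounded}
\text{the forms }Q\circ g_{\xx,\rho}^{-1}\quad(\xx\in K,\ 0<\rho\leq1)\text{ have bounded coefficients.}
\end{equation}
Indeed, with $X=(1,\Psi)$ we have $g_{\xx,\rho}^{-1}(t,\yy,z)=\rho^{-1}tX(\xx)+X'(\xx)[\yy]+\rho z\ee_d$. Since $Q\circ X=0$, the vector $X(\xx)$ is $Q$-orthogonal to itself and to $X'(\xx)[\yy]$. So no negative power of $\rho$ survives when $Q$ is applied.

\begin{lemma}\label{lemcontract}
Assume (B), and let $\rho=b^{-n}$ be sufficiently small in terms of $b$. Let $I$ be a cube of level $n$, let $V\subset\R^{d+1}$ be a rational subspace of dimension $m\geq1$, and let $1/b\leq\epsilon\leq1/2$. Then the set
\[
S=\big\{\xx\in K\cap I:\|g_{\xx,\rho/b}\tau_V\|\leq\epsilon\|g_{\xx,\rho}\tau_V\|\big\}
\]
lies within $O(\epsilon\rho)$ of an affine subspace of $\R^k$ of dimension at most $\min(m-1,w)$.
\end{lemma}
\begin{proof}
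Fix $\xx_0\in S$ and put $\tau_\xx=g_{\xx,\rho}\tau_V/\|g_{\xx_0,\rho}\tau_V\|$, so that $\|\tau_\xx\|\asymp1$ on $K\cap I$. The only basis multivectors shortened by the matrix in \eqref{scale} are those which involve $\ee_0$ but not $\ee_d$. So for $\xx\in S$, the remaining components of $\tau_\xx$ have total norm at most $\epsilon\|\tau_\xx\|$. Writing $\iota$ for contraction with a linear functional, we get
\begin{equation}\label{twoconditions}
\|\ee_0\wedge\tau_\xx\|\lesssim\epsilon,\qquad\|\iota_{\ee_d^*}\tau_\xx\|\lesssim\epsilon\qquad(\xx\in S).
\end{equation}
We also get $\tau_{\xx_0}=\ee_0\wedge\zeta+O(\epsilon)$, where $\zeta\in\bigwedge^{m-1}\R^k$ and $1/2\leq\|\zeta\|\leq1$. The multivector $\zeta$ arises from $\tau_{\xx_0}$ by projecting along $\ee_d$ and contracting with $\ee_0^*$. It is therefore decomposable, and represents a subspace $Y\subset\R^k$ of dimension $m-1$. Let $\pi$ be the orthogonal projection onto $Y$.

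Let $\xx=\xx_0+\rho\xi\in S$. We have $A_\xi^{-1}\ee_0=(1,\xi,F(\xi))$, and the functional $\ell=\ee_d^*\circ A_\xi$ is given on $\R^k$ by $\yy\mapsto-\nabla F(\xi)\cdot\yy$. Pulling \eqref{twoconditions} back by $A_\xi$ yields
\[
\|(1,\xi,F(\xi))\wedge\ee_0\wedge\zeta\|\lesssim\epsilon,\qquad\|\iota_\ell(\ee_0\wedge\zeta)\|\lesssim\epsilon,
\]
and hence
\[
\dist(\xi,Y)\lesssim\epsilon,\qquad\|\pi\nabla F(\xi)\|\lesssim\epsilon.
\]
By the uniform continuity of $f''$, we have $\|\nabla F(\xi)-f''(\xx_0)\xi\|\leq1/b\leq\epsilon$ when $\rho$ is small. So the symmetric operator $H=\pi f''(\xx_0)|_Y$ satisfies $\|H\pi\xi\|\lesssim\epsilon$.

By (B) and compactness, there is $\kappa>0$, depending only on $f$ and $K$, such that the restriction of the form $f''(\xx_0)$ to any $(w+1)$-dimensional subspace has norm at least $\kappa$. Let $Y'\subset Y$ be spanned by the eigenvectors of $H$ whose eigenvalues lie in $(-\kappa,\kappa)$. Then $\dim Y'\leq\min(m-1,w)$, and $\dist(\pi\xi,Y')\leq\|H\pi\xi\|/\kappa\lesssim\epsilon$. Thus $S$ lies within $O(\epsilon\rho)$ of $\xx_0+Y'$.
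\end{proof}

\subsection{The height function}
Let $\Lambda>1$ be large, to be chosen after $b$. For a rational subspace $V\subset\R^{d+1}$ of dimension $m\geq1$, put
\[
h_V(\xx,\rho)=\begin{cases}\Lambda^m\|g_{\xx,\rho}\tau_V\|^{-1/m}&m\leq d,\\ \Lambda^{2(d+1)}&m=d+1,\end{cases}
\qquad h(\xx,\rho)=\max_Vh_V(\xx,\rho).
\]
The maximum exists by discreteness. Writing $h=h(\xx,\rho)$, we have
\begin{equation}\label{covlower}
\|g_{\xx,\rho}\tau_V\|\geq\Lambda^{m^2}h^{-m}
\end{equation}
for every rational subspace $V$ of any dimension $0\leq m\leq d+1$.

\begin{lemma}\label{lemunique}
If $L\geq1$ and $\Lambda>L^d$, then in each dimension there is at most one $V$ with $h_V(\xx,\rho)\geq h(\xx,\rho)/L$.
\end{lemma}
\begin{proof}
Suppose that $V\neq V'$ are two such subspaces, of dimension $m\leq d$. Their intersection and sum have dimensions $m-i$ and $m+i$, where $i\geq1$. By \eqref{covlower} and \eqref{submod},
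\[
\Lambda^{2m^2+2i^2}h^{-2m}\leq\|g_{\xx,\rho}\tau_V\|\,\|g_{\xx,\rho}\tau_{V'}\|\leq\Lambda^{2m^2}(h/L)^{-2m}.
\]
Hence $\Lambda\leq L^m$, a contradiction.
\end{proof}

The next lemma rests on the observation of \cite[Lemma 3.1]{KS} that short lattice vectors span a totally isotropic subspace. In case (A) we assume from now on that $Z$ has a rational point, since otherwise there is nothing to prove.

\begin{lemma}\label{lemisotropic}
Assume (A), and let $\Lambda$ be sufficiently large. If $\xx\in K$ and $V$ is a proper subspace with $h_V(\xx,\rho)=h(\xx,\rho)$, then $V$ is totally isotropic. In particular $\dim V\leq w+1$.
\end{lemma}
\begin{proof}
Write $g=g_{\xx,\rho}$ and $m=\dim V$. Choose independent vectors $\vv_1,\dots,\vv_m\in V\cap\Z^{d+1}$ whose images realize the successive minima of $g(V\cap\Z^{d+1})$, and let $V'$ be the span of the first $m-1$. Minkowski's second theorem, \eqref{covlower}, and the bound $h\geq\Lambda^{2(d+1)}$ give
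\[
\|g\vv_m\|\lesssim\frac{\|g\tau_V\|}{\|g\tau_{V'}\|}\leq\frac{\Lambda^{2m-1}}h\leq\Lambda^{-3}.
\]
By \eqref{bounded}, the integers $Q(\vv_i+\vv_j)$, $1\leq i,j\leq m$, are $O(\Lambda^{-6})$. So they vanish.
\end{proof}

Let $\II_n$ be the set of cubes of level $n$ that meet $K$. For each $I\in\II_n$ fix a point $\xx_I\in K\cap I$, and put $h(I)=h(\xx_I,b^{-n})$.

\begin{lemma}\label{lemstep}
Under the hypotheses of Proposition \ref{propgraph}, let $\lambda\geq0$ and $a$ satisfy
\begin{equation}\label{line}
a\geq\gamma_k,\qquad a\geq\gamma_j+\frac\lambda{j+1}\quad(0\leq j\leq w).
\end{equation}
There is a constant $C$, independent of $b\geq 2$, such that if $\Lambda$ and $n$ are sufficiently large in terms of $b$, then for all $I\in\II_n$,
\[
\sum_{J\in\II_{n+1},\ J\subset I}h(J)^\lambda\leq C\,b^a\log b\cdot h(I)^\lambda.
\]
\end{lemma}
\begin{proof}
Let $\rho=b^{-n}$. For each $J$ in the sum choose a subspace $V_J$ realizing the maximum $h(J)$. By \eqref{scale} and \eqref{shift}, there is a constant $C_0$ such that for every $V$ the ratio $h_V(\xx_J,\rho/b)/h_V(\xx_I,\rho)$ lies between $(C_0b)^{-1}$ and $C_0b$. It follows that $h_{V_J}(\xx_I,\rho)\geq h(I)/(C_0b)^2$. If $\Lambda>(C_0b)^{2d}$, then by Lemma \ref{lemunique} at most $d+1$ different subspaces occur as $V_J$. So it is enough to sum over those $J$ for which $V_J$ is a fixed subspace $V$, say of dimension $m$. For these put
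\[
\epsilon_J=\frac{\|g_{\xx_J,\rho/b}\tau_V\|}{\|g_{\xx_J,\rho}\tau_V\|}\geq\frac1b,
\]
so that
\[
h(J)=\epsilon_J^{-1/m}h_V(\xx_J,\rho)\lesssim\epsilon_J^{-1/m}h(I).
\]
Since $K$ is $\bgamma$-thin, $I$ has $O(b^{\gamma_k})$ children in $\II_{n+1}$. So those with $\epsilon_J>1/2$ contribute $O(b^ah(I)^\lambda)$. This includes all of them if $m=d+1$.

Now let $m\leq d$. The other children fall into $O(\log b)$ classes $\epsilon/2<\epsilon_J\leq\epsilon$, where $\epsilon\in[1/b,1/2]$ is a power of two. In each class the points $\xx_J$ lie within $O(\epsilon\rho)$ of a $j$-plane with $j\leq\min(m-1,w)$. In case (B) this is Lemma \ref{lemcontract}. In case (A) we apply that lemma with $k$ in place of $w$, and note that $m-1\leq w$ by Lemma \ref{lemisotropic}.

By thinness, these points are covered by $O(\epsilon^{-\gamma_j})$ balls of radius $\epsilon\rho$, and each such ball contains $O((\epsilon b)^{\gamma_k})$ of them. Here $n$ is large enough for Definition \ref{defprofile} to apply to the finitely many ratios involved. By \eqref{line}, the class contributes at most a constant times
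\[
\epsilon^{-\gamma_j-\lambda/(j+1)}(\epsilon b)^{\gamma_k}h(I)^\lambda\leq\epsilon^{-a}(\epsilon b)^ah(I)^\lambda=b^ah(I)^\lambda.\qedhere
\]
\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Proposition \ref{propgraph}]
Fix $c\geq1$. The function $D_{\bgamma,w}$ is concave, nondecreasing, and piecewise linear. So there is an affine function $u\mapsto a-\lambda(1-u)$, with $\lambda\geq0$, which majorizes it and agrees with it at $u=1/c$. Then \eqref{Ddef} implies \eqref{line}. Given $\eta>0$, choose $b$ so that $C\log b\leq b^\eta$ in Lemma \ref{lemstep}, and then choose $\Lambda$. Iterating the lemma gives
\begin{equation}\label{moment}
\sum_{I\in\II_n}h(I)^\lambda\lesssim_bb^{(a+\eta)n}.
\end{equation}

Suppose that $\xx\in K$ and $\Psi(\xx)\in W_{c,M}$. There are primitive integer vectors $\vv=(q,\pp,p')$, with $q$ arbitrarily large, such that $p'/q=f(\pp/q)$ and $\|\xx-\pp/q\|\leq q^{-c}$. For such a vector, define $n$ by $b^{-n-1}<q^{-c}\leq b^{-n}=:\rho$, and let $I\in\II_n$ contain $\xx$. Taylor's theorem gives $\|g_{\xx,\rho}\vv\|\lesssim q\rho$. By \eqref{shift},
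\[
h(I)\gtrsim(q\rho)^{-1}\gtrsim_bb^{(1-1/c)n}.
\]
By \eqref{moment}, the number of cubes in $\II_n$ with this property is
\[
\lesssim_bb^{(a-\lambda(1-1/c)+\eta)n}=b^{(D_{\bgamma,w}(1/c)+\eta)n},
\]
and $\xx$ lies in such a cube for infinitely many $n$. Lemma \ref{HC} bounds the dimension of the set of such $\xx$ by $D_{\bgamma,w}(1/c)+\eta$. Let $\eta\to0$.
\end{proof}

\begin{remark}\label{remKS}
In case (i) with $w<k$, the bound \eqref{main} holds for any Ahlfors $\delta$-regular measure $\nu$ with compact support in $Z_{\rm reg}$ that satisfies the decay inequality, with exponent $\alpha\leq\delta$, for the rational affine subspaces of $Z$. This is the hypothesis of \cite{KS}. Indeed, decay was used only to cover the points $\xx_J$ with $\epsilon_J\leq\epsilon\leq1/2$ in Lemma \ref{lemstep}. For such a point, the first paragraph of the proof of Lemma \ref{lemcontract} shows that $\dist(\ee_0,g_{\xx_J,\rho}V)\leq\epsilon$. By the formula for $g_{\xx,\rho}$, the point $\Psi(\xx_J)$ is then within $O(\epsilon\rho)$ of $\{\zz:(1,\zz)\in V\}$. By Lemma \ref{lemisotropic}, this is a rational affine subspace of $Z$ of dimension $m-1$. The count in Lemma \ref{lemthin}(a) now supplies the required $O(\epsilon^{-\gamma_{m-1}})$ balls.
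\end{remark}

\section{Proof of Optimality}

\subsection{Strategy of the proof}
Each point of the graph of $D_w$ is a convex combination of two of the points in \eqref{Ddef}. To realize it, we build a Cantor set which, over a long range of scales, spreads out in the hypersurface or in one of its rational planes. Over a second range of scales it follows rational planes of lower dimension and small height. Minkowski's theorem in these planes produces good approximations, and the process starts again. Prescribing behavior on successive ranges of scales in this way is in the spirit of the templates of \cite{DFSU}. The extra work here is to keep all constants uniform, so that the set fits inside the support of a measure with exactly the exponents $\delta$ and $\alpha$.

We first reduce to paraboloids. A rational point of $Z_{\rm reg}$ gives an isotropic vector outside the radical of $Q$, so $Q$ splits off a hyperbolic plane. Thus for some $G\in\mathrm{GL}_{d+1}(\Q)$, the form $Q\circ G$ is a multiple of $R(\xx)-x_0x_d$, where $R$ is an integral quadratic form on $\R^k$, possibly zero. By \S\ref{seclattices}, $w$ is the largest dimension of a rational subspace on which $R$ vanishes.

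The zeroth coordinate of $G(1,\xx,R(\xx))$ is not identically zero. For $R\neq0$ this is because the vectors $(1,\xx,R(\xx))$ span $\R^{d+1}$, and for $R=0$ it is because $P$ has degree two. After a rational translation and dilation of the variable $\xx$, we may suppose that this coordinate has no zero on $[0,1]^k$. The projective map induced by $G$ then sends the graph of $R$ over a neighborhood of $[0,1]^k$ diffeomorphically into $Z_{\rm reg}$. It preserves rationality and multiplies denominators by at most a constant.

So from now on $M$ is the graph of $R$, $\Psi(\xx)=(\xx,R(\xx))$, and $Q=R(\xx)-x_0x_d$. The case $R=0$ also covers the last assertion of Theorem \ref{thmsharp}. Put
\[
\gamma=\delta-\alpha,\qquad u_*=\begin{cases}1&R\neq0,\\ k/(k+1)&R=0,\end{cases}
\]
and fix $\beta$ with $\max(0,\delta-1)<\beta<\gamma$. This is possible because $\alpha<\min(1,\delta)$.

\subsection{Rational planes of small height}
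By a \emph{ruling} we mean an affine subspace $\LL\subset\R^k$ such that $\Psi(\LL)$ is a rational affine subspace of $\R^d$. Its \emph{height} is $H(\LL)=\|\tau_{V_\LL}\|$, where $V_\LL$ is the span of $\{1\}\times\Psi(\LL)$. Through each point of $\Q^k$ there pass rulings of all dimensions $j\leq w$, namely translates of rational subspaces on which $R$ vanishes.

\begin{lemma}\label{lemrulings}
Suppose that either
\begin{itemize}
\item[(a)] $R\neq0$, $Y=\R^k$, $u_1=1$, and $0\leq i\leq w$, or
\item[(b)] $Y$ is a ruling of dimension $j$, $u_1=j/(j+1)$, and $0\leq i<j$.
\end{itemize}
Let $B$ be a ball or cube in $Y$, and let $\eta>0$. There is $C=C(Y,B,\eta)$ such that for every $0<\rho\leq1$, all points of $B$ outside a set of relative Lebesgue measure at most $\eta$ lie within $\rho$ of an $i$-dimensional ruling $\LL\subset Y$ with
\[
H(\LL)\leq C\rho^{\,i-(i+1)u_1}.
\]
\end{lemma}
\begin{proof}
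Constants in this proof may depend on $Y$, $B$, and $\eta$. We may assume that $B$ is a ball. It is enough to find a ruling within distance $O(\rho)$, since $\rho$ can then be rescaled.

(a) We check the hypothesis of Theorem \ref{KM} for $g=g_{\xx,\rho}$, uniformly in $\rho$. Let $\tau$ be a unit decomposable multivector, representing a real subspace $V\neq\{0\}$. Since $g_{\xx,\rho}=\diag(\rho,1,\dots,1,\rho^{-1})g_{\xx,1}$,
\[
\|g_{\xx,\rho}\tau\|\geq\max\big(\|\ee_0\wedge g_{\xx,1}\tau\|,\ \|\iota_{\ee_d^*}g_{\xx,1}\tau\|\big).
\]
If the first term vanishes on $B$, then $V$ contains $(1,\Psi(\xx))$ for all $\xx\in B$. As $R\neq0$, this forces $V=\R^{d+1}$, and then the second term equals $1$. By compactness, the supremum of the right side over $B$ has a positive lower bound independent of $\tau$.

Theorem \ref{KM} and Mahler's criterion now show that, outside a set of relative measure $\eta$, we have $g\Z^{d+1}=\tilde g\Z^{d+1}$ for some matrix $\tilde g$ with $\|\tilde g\|\lesssim1$ and determinant $\pm1$. Fix such an $\xx$. The matrix $g^{-1}\tilde g$ belongs to $\mathrm{GL}_{d+1}(\Z)$. So the form $\widetilde Q=Q\circ g^{-1}\tilde g$ is integral, and by \eqref{bounded} there are only finitely many possibilities for it. For each possibility fix independent integer zeros $\vv_0,\dots,\vv_d$ of $\widetilde Q$; they exist because the integer zeros of $Q$ span $\R^{d+1}$. By Witt's theorem we may also fix rational subspaces $V_l\ni\vv_l$ of dimension $i+1$ which are totally isotropic for $\widetilde Q$.

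The vectors $\tilde g\vv_l$ are bounded, and their determinant is at least $1$ in absolute value. So for some $l$ the zeroth coordinate of $\tilde g\vv_l$ has absolute value $\gtrsim1$. The integer vector $(q,\pp,p')=g^{-1}\tilde g\vv_l$ then satisfies $q\neq0$ and $\|\xx-\pp/q\|\lesssim\rho$. The subspace $g^{-1}\tilde gV_l$ is rational, totally isotropic for $Q$, and contains this vector. It therefore equals $V_\LL$ for an $i$-dimensional ruling $\LL\ni\pp/q$, and
\[
H(\LL)=\|g^{-1}\tilde g\tau_{V_l}\|\lesssim\big\|{\textstyle\bigwedge^{i+1}}g^{-1}\big\|\lesssim\rho^{-1}.
\]

(b) Identify $Y$ with $\R^j$ by a rational affine map. This changes distances and heights by bounded factors, and every rational affine subspace of $Y$ is a ruling. Define $g\in\mathrm{SL}_{j+1}(\R)$ by
\[
g(q,\pp)=\rho^{-1/(j+1)}(\rho q,\ \pp-q\xx).
\]
A nonzero integer vector with $\|g(q,\pp)\|<\epsilon<1$ satisfies $0<|q|<\epsilon\rho^{-j/(j+1)}$ and $\|\pp-q\xx\|<\epsilon\rho^{1/(j+1)}$. Summing over $q$ shows that the set of $\xx\in B$ admitting such a vector has measure $O(\epsilon^{j+1})$. So again $g\Z^{j+1}=\tilde g\Z^{j+1}$ with $\tilde g$ bounded, outside a set of relative measure $\eta$. Repeat the last paragraph of (a), taking the $\vv_l$ to be the standard basis vectors and the $V_l$ to be coordinate subspaces. This gives a ruling within $O(\rho)$ of $\xx$ whose height is $\lesssim\|\bigwedge^{i+1}g^{-1}\|\lesssim\rho^{(i+1)/(j+1)-1}$, as required.
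\end{proof}

\begin{lemma}\label{lemmink}
Let $\LL$ be an $i$-dimensional ruling, and let $\xx\in[0,1]^k$ be within $\sqrt k\rho$ of $\LL$, where $0<\rho\leq1$. Suppose that $T\rho<1$ and $T^{i+1}\rho^i\geq C_kH(\LL)$, where $C_k$ is a suitable constant. Then there is $(q,\pp)\in\Z\times\Z^d$ with $1\leq q\leq T$, $\pp/q\in M$, and $\|q\Psi(\xx)-\pp\|\lesssim T\rho$.
\end{lemma}
\begin{proof}
Let $\yy\in\LL$ be closest to $\xx$. The symmetric convex body
\[
\{(q,\pp)\in V_\LL:|q|\leq T,\ \|q\Psi(\yy)-\pp\|\leq T\rho\}
\]
has volume $\gtrsim T(T\rho)^i$. By Minkowski's theorem it contains a nonzero integer point. Since $T\rho<1$, this point has $q\neq0$, and we may take $q>0$. Finally, $\|\Psi(\xx)-\Psi(\yy)\|\lesssim\rho$.
\end{proof}

\subsection{Building absolutely friendly measures from trees}
For each $l\geq0$ choose $N_l\in\{\lfloor b^\delta\rfloor,\lceil b^\delta\rceil\}$ so that
\begin{equation}\label{Nl}
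\tfrac12b^{\delta n}\leq N_0\cdots N_{n-1}\leq2b^{\delta n}\quad\text{for all }n.
\end{equation}
To do so, round $N_n$ down if $N_0\cdots N_{n-1}\geq b^{\delta n}$, and round it up otherwise.

\begin{lemma}\label{lemdigits}
If $b$ is large, there is a set $\DD$ of $\lceil b^\delta\rceil$ digits with the following property. For every translate $\DD'$ of $\DD$ modulo $b$ and every affine hyperplane $\LL$, at most $b^\beta$ of the sets $\mathbf a+[0,1]^k$ with $\mathbf a\in\DD'$ meet $\LL^{(1)}$.
\end{lemma}
\begin{proof}
Keep each digit independently with probability $\min(1,2b^{\delta-k})$. With probability tending to $1$, at least $\lceil b^\delta\rceil$ digits are kept. Approximating unit normals to within $1/b$ and constant terms to within $1$, we obtain $b^{O(1)}$ slabs of width $O(1)$ such that the digits relevant to any given $\LL$ lie in one of them. Each slab contains $O(b^{k-1})$ digits, so the expected number kept is $E=O(b^{\delta-1})=o(b^\beta)$. By Chernoff's bound, the probability that more than $t=2^{-k}b^\beta$ are kept is at most $(eE/t)^t\leq2^{-t}$. So with probability tending to $1$ this happens for no slab. Fix a successful outcome and discard surplus digits. A translation modulo $b$ acts as an ordinary translation on each of at most $2^k$ boxes, which gives the lemma.
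\end{proof}

A \emph{tree} is a family $\TT$ of subcubes of a root cube in $[0,1)^k$ which contains the parent of each of its members other than the root. Its \emph{limit set} is the intersection over $n$ of the unions of the closures of its cubes of level $n$. For $l\leq n$, let $S_\TT(l,n)$ be the maximum, over cubes $I\in\TT$ of level $l$ and affine hyperplanes $\LL$, of the number of cubes $J\in\TT$ of level $n$ such that $J\subset I$ and $\overline J$ meets $\LL^{(b^{-n})}$. If a cube is counted, then so is each of its ancestors at its own level. Hence
\begin{equation}\label{submult}
S_\TT(l,n)\leq S_\TT(l,l')\,S_\TT(l',n)\qquad(l\leq l'\leq n).
\end{equation}

\begin{lemma}\label{lemembed}
Let $\TT$ be a tree with root $[0,1)^k$. Suppose that each cube of level $l$ has at most $N_l$ children in $\TT$, and that $S_\TT(l,n)\lesssim_bb^{\gamma(n-l)}$. Then the limit set of $\TT$ lies in the support of an absolutely $\alpha$-friendly, Ahlfors $\delta$-regular measure on $[0,1]^k$.
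\end{lemma}
\begin{proof}
Working down from the root, enlarge $\TT$ to a tree $\TT'$ in which each cube of level $l$ has exactly $N_l$ children, taking the digits of all new cubes from $\DD$. This is possible since $\#\DD\geq N_l$. Let $\mu$ be the image of the uniform measure on the infinite branches of $\TT'$. By \eqref{Nl}, it is Ahlfors $\delta$-regular.

Classify the cubes counted by $S_{\TT'}(l,n)$ according to the last level $l'\in[l,n]$ at which their ancestor lies in $\TT$, putting $l'=l$ if there is none. All subsequent digits lie in $\DD$. So by Lemma \ref{lemdigits},
\[
S_{\TT'}(l,n)\lesssim_b\sum_{l'=l}^nb^{\gamma(l'-l)}b^{\beta(n-l')}\lesssim_bb^{\gamma(n-l)}.
\]
Given $\rho,\epsilon\in(0,1]$, choose $l\leq n$ with $\rho\leq b^{-l}<b\rho$ and $\epsilon\rho\leq b^{-n}<b\epsilon\rho$. We obtain
\[
\mu\big(B(\xx,\rho)\cap\LL^{(\epsilon\rho)}\big)\lesssim_b\epsilon^{-\gamma}(\epsilon\rho)^\delta=\epsilon^\alpha\rho^\delta.\qedhere
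\]
\end{proof}

\subsection{One round of the construction}
For each $0\leq j<k$ fix an Ahlfors $\gamma_j$-regular probability measure on the unit ball of $\R^j$. One can use a point mass, a product of Cantor measures, or Lebesgue measure. Its image under a similarity $\R^j\to\R^k$ of ratio $r$ is called a \emph{$j$-patch of size $r$}, centered at the image of the origin. Such a patch gives mass $O((\rho/r)^{\gamma_j})$ to any ball of radius $\rho$. The part of its support in that ball can be covered by $O((\rho/\rho')^{\gamma_j})$ balls of any radius $\rho'\leq\rho$.

\begin{proposition}\label{propround}
If $b$ is sufficiently large, there is $C_1\geq1$ with the following property. Let $0<u<u_*$, $u<u'<1$, and $s=D_w(u)$, and let $I_0\subset[0,1)^k$ be a cube of level $n_0$. Then for all sufficiently large $n$ there is a probability measure $\mm$ on $I_0$ such that the tree $\TT$ of subcubes of $I_0$ of level at most $n$ and positive mass satisfies:
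\begin{itemize}
\item[(a)] each cube of level $l<n$ has at most $N_l$ children in $\TT$;
\item[(b)] $S_\TT(l,l')\leq C_1b^{\gamma(l'-l)}$ for $n_0\leq l\leq l'\leq n$;
\item[(c)] $\mm(I)\leq C_1b^{-s(l-n_0)}$ for each $I\in\TT$ of level $l$;
\item[(d)] for each $I\in\TT$ of level $n$ and each $\xx\in\overline I$, there is $\pp/q\in M\cap\Q^d$ with
\[
\|\Psi(\xx)-\pp/q\|\leq\min\big(q^{-1/u'},\ b^{(u'-1)n}\big).
\]
\end{itemize}
\end{proposition}
\begin{proof}
By the definition of $D_w$, we can write
\[
(u,s)=\theta(u_1,s_1)+(1-\theta)\Big(\frac i{i+1},\gamma_i\Big),\qquad0<\theta\leq1,\quad0\leq i\leq\min(w,k-1),
\]
where either $(u_1,s_1)=(u_*,\delta)$ (Case I), or $(u_1,s_1)=(j/(j+1),\gamma_j)$ with $i<j\leq\min(w,k-1)$ (Case II). Put
\[
n_1=n_0+\lceil\theta(n-n_0)\rceil,\qquad r_0=b^{-n_0}/10,\qquad r_1=b^{-n_1}/10.
\]
In Case I let $Y=\R^k$ and $B=I_0$. In Case II let $Y$ be a $j$-dimensional ruling through the center $\zz$ of $I_0$, and let $B=Y\cap B(\zz,2r_0)$. Apply Lemma \ref{lemrulings} with $\eta=2^{-k-1}$ and $\rho=r_1$; if $R=0$, Case I falls under part (b) of that lemma. Call an $i$-dimensional ruling in $Y$ \emph{low} if it satisfies the resulting height bound. Let $E$ be the set of points of $B$ within $r_1$ of a low ruling.

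\smallskip
\emph{First stage, Case I.} Call a subcube of $I_0$ of level $n_1$ \emph{good} if the concentric cube of half its side length meets $E$. By the choice of $\eta$, at least half of these subcubes are good. Choose sets $\DD_l\subset\DD$ of cardinality $N_l$ for $n_0\leq l<n_1$, and translate them modulo $b$ by independent, uniformly distributed digits. Select those subcubes of $I_0$ of level $n_1$ whose successive digits lie in the translated sets. The number of selected cubes is always $N_{n_0}\cdots N_{n_1-1}$, and all subcubes are equally likely to be selected. So we can fix the translations in such a way that at least half of the selected cubes are good.

In each good selected cube choose a point $\yy$ on a low ruling such that $B(\yy,r_1)$ is contained in the cube. Let $\mm_1$ be the uniform probability measure on these points.

\smallskip
\emph{First stage, Case II.} Take a $j$-patch of size $r_0$ in $Y$ centered at $\zz$. Translate it by a vector uniformly distributed in the ball of radius $r_0$ in $Y-\zz$. By Fubini's theorem, the expected mass of $B\setminus E$ is at most $2^j\eta\leq1/2$. So some translate $\sigma$ satisfies $\sigma(E)\geq1/2$.

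For each cube $I$ of level $n_1$ with $\sigma(I\cap E)>0$, choose a point $\yy$ on a low ruling and within $r_1$ of $I\cap\Supp(\sigma)$. Give this point mass $\sigma(I\cap E)/\sigma(E)$, and let $\mm_1$ be the resulting probability measure. Note that $B(\yy,r_1)\subset B(\zz,4r_0)\subset I_0$.

\smallskip
\emph{Second stage.} In both cases a ball of radius $b^{-n_1}$ contains $O(1)$ atoms of $\mm_1$, and
\begin{equation}\label{m1}
\mm_1(B(\xx,\rho))\lesssim(\rho b^{n_0})^{s_1}\quad\text{for all }\xx\text{ and }\rho=b^{-l},\ n_0\leq l\leq n_1.
\end{equation}
Define $\mm$ by spreading the mass of each atom $\yy$ according to an $i$-patch of size $r_1$, centered at $\yy$ and lying in a low ruling through $\yy$. Each cube of level $n_1$ meets $O(1)$ of these patches. In the verification of (a)--(c), implied constants depend only on $k$, $\delta$, and $\alpha$.

\smallskip
\emph{Proof of (a) and (b).} For $n_1\leq l\leq l'\leq n$, a cube of level $l$ has $O(b^{\gamma_i(l'-l)})$ descendants of level $l'$ in $\TT$. Now let $n_0\leq l\leq l'\leq n_1$. In Case II, $\mm$ is supported within $2r_1$ of $\Supp(\sigma)$, so the number of descendants is $O(b^{\gamma_j(l'-l)})$. In Case I, all digits lie in the translated sets $\DD_l$. So at these levels (a) holds, and $S_\TT(l,l')\leq b^{\beta(l'-l)}$ by Lemma \ref{lemdigits}.

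The exponents $\gamma_i$, $\gamma_j$, and $\beta$ are at most $\gamma$, so (b) follows from \eqref{submult}. At the levels where (a) has not yet been checked, a cube has $O(b^\gamma)$ children. This is less than $\lfloor b^\delta\rfloor$ when $b$ is large.

\smallskip
\emph{Proof of (c).} By \eqref{m1} and the mass bound for patches,
\[
\mm(I)\lesssim\begin{cases}b^{-s_1(l-n_0)}&n_0\leq l\leq n_1,\\ b^{-s_1(n_1-n_0)-\gamma_i(l-n_1)}&n_1\leq l\leq n.\end{cases}
\]
Since $s_1\geq\gamma_i$ and $n_1-n_0\geq\theta(l-n_0)$, both expressions are at most $b^{-s(l-n_0)}$.

\smallskip
\emph{Proof of (d).} Let $\rho=b^{-n}$. The point $\xx$ is within $\sqrt k\rho$ of a low ruling $\LL$. With constants now allowed to depend on everything except $n$ and $\xx$, we have $n_1=\theta n+O(1)$ and
\[
\big(H(\LL)\rho^{-i}\big)^{1/(i+1)}\lesssim b^{u_1n_1+\frac i{i+1}(n-n_1)}\lesssim b^{un}.
\]
Fix $u''\in(u,u')$. For large $n$, Lemma \ref{lemmink} applies with $T=b^{u''n}$. It gives $\pp/q\in M$ with $1\leq q\leq b^{u'n}$ and
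\[
\|q\Psi(\xx)-\pp\|\leq b^{(u'-1)n}\leq q^{1-1/u'}.
\]
This implies (d), which remains true if $\pp/q$ is put in lowest terms.
\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Theorem \ref{thmsharp}]
Fix $b$ so large that $b^\delta\geq2$ and that Lemma \ref{lemdigits} and Proposition \ref{propround} apply. Fix an integer $l_0\geq1$ with $b^{\gamma l_0}\geq C_1$.

Given $u\in(0,u_*)$ and a root cube, we construct an infinite tree $\TT_u$ with weights on its cubes. Start with weight $1$ on the root, and let $u'_r<1$ decrease to $u$. In round $r$, first extend each current leaf by a chain of $l_0$ single children, keeping its weight. Then apply Proposition \ref{propround}, with $u'=u'_r$, to the last cube of each chain. Attach the resulting trees, and distribute the weights according to the measures $\mm$. There are finitely many leaves, so we can use the same final level $n\geq r^2$ for all of them.

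In $\TT_u$ a cube of level $l$ has at most $N_l$ children. Moreover,
\begin{equation}\label{uniform}
S_{\TT_u}(l,n)\leq C_1b^{\gamma(n-l)}.
\end{equation}
To see this, apply \eqref{submult}. Each use of Proposition \ref{propround} between levels $l$ and $n$ loses a factor $C_1$. Each use but the first is preceded by a complete chain, which gains a factor $b^{\gamma l_0}\geq C_1$.

Let $s=D_w(u)$. A cube of level $l$ created in round $r$ has $r\leq1+\sqrt l$, and by (c) its weight is at most a constant, depending on the root, times $(C_1b^{sl_0})^rb^{-sl}$. Thus its weight is at most $b^{-sl+o(l)}$. By Lemma \ref{MDP}, the limit set of $\TT_u$ has dimension at least $s$, and $s>0$. By (d), every point $\xx\notin\Q^k$ of this limit set satisfies $\omega_M(\Psi(\xx))\geq1/u$.

Now enumerate the rationals in $(0,u_*)$ as $u^{(1)},u^{(2)},\dots$. For $t\geq1$ let $I_t$ be a child of $[0,b^{-t+1})^k$ other than $[0,b^{-t})^k$. Let $\TT$ consist of the cubes $[0,b^{-l})^k$, $l\geq0$, together with a tree $\TT_{u^{(t)}}$ rooted at each $I_t$. The cube $[0,b^{-l})^k$ has two children. By \eqref{uniform}, the number of its descendants of level $n$ that are counted for a given hyperplane is at most
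\[
1+\sum_{t=l+1}^nC_1b^{\gamma(n-t)}\lesssim_bb^{\gamma(n-l)}.
\]
So Lemma \ref{lemembed} applies to $\TT$. Let $\mu$ be the measure it provides, and let $\nu=\Psi[\mu]$.

Let $c\geq1$. Whenever $u^{(t)}<1/c$, the set $W_{c,M}\cap\Supp(\nu)$ contains the image of the limit set of $\TT_{u^{(t)}}$, apart from countably many points. The function $D_w$ is continuous, and it is constant on $[u_*,1]$. Therefore
\[
\HD(W_{c,M}\cap\Supp(\nu))\geq\sup_{u^{(t)}<1/c}D_w(u^{(t)})=D_w(1/c).
\]
The opposite inequality is Theorem \ref{thmupper}.
\end{proof}

\end{document}
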